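# Thermocapillary film rupture: all dimensions, the exact one-dimensional diagram, and generic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cubic branches of steady states of the thermocapillary thin-film equation, in every dimension, and both hexagonal branches in the plane end in film rupture. In the plane this was known only under an unproved bound on the Marangoni number. The limiting states rupture at isolated points, and we find their local shape. In one dimension we classify all positive periodic steady states: each branch is a graph over the Marangoni number and ends at a unique rupture state. Finally, above the instability threshold, generic one-dimensional solutions rupture in finite or infinite time.

## 1. Introduction

Fix $g>0$. We study periodic solutions on $\mathbb R^d$, with spatial mean $\langle h\rangle=1$, of

$$\partial_th+\nabla\cdot\Big(h^3(\nabla\Delta h-g\nabla h)+M\frac{h^2}{(1+h)^2}\nabla h\Big)=0,\qquad M>0. \tag{1}$$

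Put $W(h)=h\log\frac h{1+h}$, with $W(0)=0$. Then $-1<W\le0$ and

$$|W'(h)|\le\log2+\log_+\frac1h,\qquad W''(h)=\frac1{h(1+h)^2},\qquad W'''<0<W''''. \tag{2}$$

Equation (1) reads $\partial_th=\nabla\cdot(h^3\nabla p)$ with $p=-\Delta h+gh-MW'(h)$. It dissipates the energy

$$E(h)=\int \tfrac12|\nabla h|^2+\tfrac g2h^2-MW(h)$$

at the rate $\int h^3|\nabla p|^2$, with integrals over a period. Positive steady states are therefore the solutions of

$$-\Delta h+gh-MW'(h)=p\in\mathbb R,\qquad \langle h\rangle=1. \tag{3}$$

The flat film is linearly stable for $M\le4g$. The wave number $k>0$ becomes unstable at $M_k=4(g+k^2)$.

### 1.1 Previous results

For $d=1$, Bruell, Hilder and Jansen [1] constructed a global branch bifurcating at $M_k$. They showed that it is bounded in $W^{2,q}$ for $q<\infty$, and that a subsequence converges weakly to a rupture state. They observed numerically that the branch reaches $M<4g$. They left open both a proof of this and the dynamical formation of rupture.

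For $d=2$, Böhmer, Hilder and Jansen [2] constructed global branches of squares and hexagons with nodal properties. They proved that $\min h\to0$ along a subsequence, *assuming that $M$ is bounded on the branch*. They left open this bound and, even assuming it, the existence of a limiting weak rupture solution.

Laugesen and Pugh [3, 4] proved that non-constant positive periodic steady states are unstable for a class of one-dimensional equations containing (1). Their uniqueness results and energy comparisons concern power-law coefficients and use a scaling that (1) lacks.

To my knowledge, these are the strongest previous results on the questions treated here.

### 1.2 New results

Consider the simplex

$$T=\{x:\ \ell>c_1x_1>c_2x_2>\dots>c_dx_d>0\}$$

and the function $\phi$ in one of two cases.

* **Cubic:** $d\ge1$, $c_i=1$, $\ell=\pi/k$, and $\phi=\sum_i\cos kx_i$.
* **Hexagonal:** $d=2$, $(c_1,c_2)=(1,\sqrt3)$, $\ell=\frac{2\pi}{\sqrt3k}$, and $\phi=\cos kx_2+2\cos\frac{\sqrt3kx_1}2\cos\frac{kx_2}2$.

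The reflections in the facets of $T$ generate the symmetry group $G$ of the cubic or hexagonal tiling, with fundamental domain $\overline T$. We call $G$-invariant functions *symmetric*. By Fourier series, the least positive eigenvalue of $-\Delta$ on symmetric functions is $k^2$, and it is simple with eigenfunction $\phi$. Direct differentiation gives $\partial_i\phi<0$ in $T$ for all $i$.

Set $P_-=0$ and $P_+=(\ell/c_1,\dots,\ell/c_d)$. The *Morse index* of a positive symmetric solution is the index of the form $\int_T|\nabla\xi|^2+(g-MW''(h))\xi^2$ on symmetric functions of mean zero.

**Theorem A (unconditional rupture).** *In either case, let $\sigma\in\{+,-\}$. The local half-branch $h=1+\sigma s\phi+o(s)$ bifurcating at $M_k$ extends to a continuous curve $(h(s),M(s))$, $s>0$, of non-constant positive symmetric solutions of (3) with the following properties.*

*(a) $C^{-1}\le M(s)\le C$ and $\|h(s)\|_{W^{2,q}}+\|\log h(s)\|_{L^q}\le C_q$ for all $q<\infty$.*

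*(b) $\min h(s)\to0$ as $s\to\infty$.*

*(c) Every sequence $s_n\to\infty$ has a subsequence along which $(h,M)\to(h_*,M_*)$ strongly in $W^{2,q}\times\mathbb R$ for all $q<\infty$. The zero set of $h_*$ is exactly the discrete set $GP_\sigma$. Off this set $h_*$ is smooth and the flux in (1) vanishes, so $h_*$ is a weak steady state in the sense of [1]. At distance $r\to0$ from a zero,*

$$h_*=\frac{M_*}{d}\,r^2\Big(\log\frac1r-\frac12\log\log\frac1r+O(1)\Big). \tag{4}$$

*(d) If $d=2$, the Morse index of $h(s)$ tends to infinity, and the linearisation of (3) has a nontrivial symmetric kernel for an unbounded set of $s$.*

For $d=2$ this covers squares, up-hexagons and down-hexagons, and it settles the two problems from [2] stated above. The expansion (4) is new also for $d=1$.

For $d=1$, a *profile of wave number $k$* is a function $0\le h\in C^1(\mathbb R)$ of least period $2\pi/k$ and mean one, with at most isolated zeros, that solves the equation in (3) on $\{h>0\}$ with a single constant $p$.

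**Theorem B (the exact diagram for $d=1$).** *There is an increasing homeomorphism $M_\infty:(0,\infty)\to(g,\infty)$, with $M_\infty(k)<3(g+k^2)$, such that the following hold.*

*(a) A positive profile of wave number $k$ exists if and only if $M_\infty(k)<M<M_k$. It is unique up to translation. The translate $h_M$ with its maximum at $0$ is analytic in $M$, and*

$$\frac{d}{dM}\min h_M>0,\qquad E(h_M)>E(1).$$

*(b) A profile of wave number $k$ with zeros exists if and only if $M=M_\infty(k)$. It is unique up to translation. Let $h_\infty$ be the translate with its maximum at $0$.*

*(c) In every $W^{2,q}$, $q<\infty$, we have $h_M\to1$ as $M\uparrow M_k$ and $h_M\to h_\infty$ as $M\downarrow M_\infty(k)$.*

*(d) There is $k_c>\sqrt{g/3}$ such that the branch reaches $M<4g$ if and only if $k<k_c$.*

Thus the branch of [1] has no folds, converges as a whole, and contains every positive profile of its wave number up to translation. Part (d) proves the numerical observation of [1] and determines when it holds.

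For the dynamics, let $\mathbb T=\mathbb R/\frac{2\pi}k\mathbb Z$ and $\mathcal P=\{h\in H^1(\mathbb T):h>0,\ \langle h\rangle=1\}$. Let $t_{\max}\le\infty$ be the lifespan of the positive solution with initial value $h_0\in\mathcal P$. We say that $h_0$ *ruptures* if $\min_xh(t,x)\to0$ as $t\uparrow t_{\max}$.

**Theorem C (dynamical rupture for $d=1$).**

*(a) Either $h_0$ ruptures, or $t_{\max}=\infty$ and $h(t)$ converges in $H^1$ to a positive steady state.*

*(b) Every $h_0\not\equiv1$ with $E(h_0)\le E(1)$ ruptures. For each $M>g$ and all sufficiently small $k$, such data contain a nonempty open set.*

*(c) If $M>M_k$, the data that do not rupture form a meagre subset of $\mathcal P$.*

We do not decide whether $t_{\max}$ is finite. For $d\ge2$ we do not claim that the limit in Theorem A(c) is unique.

## 2. Proof of Theorem A

Let $\mathcal K$ be the cone of symmetric $C^1$ functions with $\partial_iv\le0$ in $T$ for all $i$. Let $\mathcal S^\sigma$ be the set of pairs $(h,M)$ such that $h$ is a non-constant positive symmetric solution of (3) and $\sigma h\in\mathcal K$. Symmetric $C^1$ functions satisfy the Neumann condition on every facet of $T$.

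The main idea is that monotonicity gives a stability inequality on $T$, and this inequality controls both $M$ and $\log h$.

### 2.1 Monotonicity

**Lemma 1.** *Let $(h_n,M_n)\in\mathcal S^\sigma$ be a sequence, possibly constant. Suppose $h_n\to h$ in $W^{2,q}$ for all $q<\infty$, with $h$ non-constant. Let $z\in\overline T$, and let $e\ne0$ have nonnegative components and be parallel to every facet containing $z$. Then $\sigma\partial_eh(z)<0$. In particular, $\sigma\partial_ih<0$ in $T$ for all $i$.*

*Proof.* Let $G_z$ be generated by the reflections in the facets containing $z$. The images of $\overline T$ under $G_z$ cover an open ball $B$ about $z$, and the linear parts of $G_z$ fix $e$. Hence $u_n=-\sigma\partial_eh_n\ge0$ on the connected open set $T\cup B$. There

$$(-\Delta+g)u_n=M_nW''(h_n)u_n\ge0.$$

So $u=-\sigma\partial_eh$ is a continuous nonnegative weak supersolution. By the strong maximum principle,

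$$\partial_eh(z)=0\quad\Longrightarrow\quad\partial_ih\equiv0\text{ in }T\text{ whenever the $i$th component of $e$ is positive.} \tag{5}$$

Suppose $\partial_ih\equiv0$ in $T$, and let $|j-i|=1$. On the facet $c_ix_i=c_jx_j$, the Neumann condition gives $c_j\partial_jh=c_i\partial_ih=0$. Apply (5) at a relative interior point of this facet, using the vector with entries $1/c_i$, $1/c_j$ in positions $i$, $j$ and zeros elsewhere. This gives $\partial_jh\equiv0$ in $T$. By induction $h$ is constant, a contradiction. ∎

The next proof uses a tangent vector field as test function, as in Rohleder's approach to the hot spots conjecture [5].

**Lemma 2.** *Let $v_n$ be smooth and symmetric, with $\Delta\nabla v_n=V_n\nabla v_n$ and $\sup_n\|V_n\|_\infty<\infty$. Suppose $v_n\to v$ in $C^1$, where $\partial_iv<0$ in $T$ for all $i$. Then $v_n\in\mathcal K$ for large $n$.*

*Proof.* Let $Y=((\partial_1v_n)_+,\dots,(\partial_dv_n)_+)$. Tangency of a vector $X$ to a facet of $T$ means $X_1=0$, $X_d=0$, or $c_iX_i=c_{i+1}X_{i+1}$. Each condition survives taking positive parts, so $Y$ is tangent to every facet.

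Differentiating the Neumann condition along $Y$ gives $D^2v_n(\nu,Y)=0$ on $\partial T$. Testing the equation with $Y$ therefore gives

$$\int_T|\nabla Y|^2=-\int_TV_n|Y|^2.$$

By the Hölder and Sobolev inequalities, for some $\kappa>0$,

$$\|Y\|_{L^2(T)}\le C|T\cap\{Y\ne0\}|^\kappa\|Y\|_{H^1(T)}\le C'|T\cap\{Y\ne0\}|^\kappa\|Y\|_{L^2(T)}.$$

The measure on the right tends to zero, so $Y=0$ for large $n$. ∎

These lemmas show that $\mathcal S^\sigma$ is open and closed among non-constant positive symmetric solutions. The estimates below therefore hold on any continuous curve of such solutions that meets $\mathcal S^\sigma$.

### 2.2 A priori estimates

Let $B_r=B_r(P_\sigma)$ and $r_0=\operatorname{diam}T$. Write

$$[f]_{q,r}=\Big(\frac1{|B_r|}\int_{B_r}|f|^q\Big)^{1/q}.$$

**Proposition 3.** *The bounds of Theorem A(a) hold uniformly on $\mathcal S^\sigma$. So do $|p|\le C$ and*

$$[\log_+(r^2/h)]_{q,r}\le C_q\qquad(0<r\le r_0). \tag{6}$$

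*Every sequence in $\mathcal S^\sigma$ has a subsequence converging in $W^{2,q}\times\mathbb R$ for all $q<\infty$. The limit is positive almost everywhere, solves (3) almost everywhere, and satisfies (6).*

*Proof.* By Lemma 1, $u=-\sigma\partial_1h$ is positive in $T$. It solves $-\Delta u+gu=MW''(h)u$. Testing with $\psi^2/u$ for $\psi\in C_c^\infty(T)$, and then using density, gives

$$M\int_TW''(h)\psi^2\le\int_T|\nabla\psi|^2+g\psi^2\qquad(\psi\in H_0^1(T)). \tag{7}$$

By symmetry, (7) holds on every image of $T$ under $G$. Let $\rho$ be the distance to the union of the reflecting hyperplanes.

*Upper bound for $M$.* Take $\psi=\rho$. The function $W''$ is convex and decreasing, and $\int_Th=|T|$. Jensen's inequality for the weight $\rho^2$ gives

$$M\,W''\Big(\frac{\|\rho\|_\infty^2|T|}{\int_T\rho^2}\Big)\le g+\frac{|T|}{\int_T\rho^2}.$$

Hence $M\le C$.

*The logarithm.* Take $\psi=\rho\chi$, where $\chi$ is a cutoff supported in $B_{2r}$, equal to one on $B_r$, with $|\nabla\chi|\le2/r$. Since $\rho\le2r$ on $B_{2r}$, summing (7) over the images of $T$ gives

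$$\int_{B_r}M\rho^2W''(h)\le Cr^d.$$

Where $h\le1$ we have $1/h\le4W''(h)$, and where $h>1$ we have $Mr^2/h\le C$. Thus, on $B_r$,

$$\log_+\frac{Mr^2}h\le C+\log_+\big(M\rho^2W''(h)\big)+2\log\frac r\rho.$$

Now $(\log_+t)^q\le C_qt$. Also $[\log(r/\rho)]_{q,r}\le C_q$, because only finitely many reflecting hyperplanes meet $B_{2r_0}$. Therefore

$$[\log_+(Mr^2/h)]_{q,r}\le C_q. \tag{8}$$

*Lower bound for $M$.* Averaging (3) gives $p=g-M\langle W'(h)\rangle$, so

$$(-\Delta+g)(h-1)=M\big(W'(h)-\langle W'(h)\rangle\big). \tag{9}$$

By (2), (8) with $r=r_0$, and the periodic $W^{2,q}$ estimate,

$$\|h-1\|_{W^{2,q}}\le C_qM(1+|\log M|).$$

If $M$ is small, this forces $h\ge\frac12$. Testing (9) with $h-1\not\equiv0$ then gives $g\le MW''(\frac12)$. Hence $M\ge C^{-1}$, and all the stated bounds follow.

*Compactness.* Pass to a subsequence along which $h_n$ converges in $C^1$ and $M_n$, $p_n$ converge. By Fatou's lemma the limit $h$ satisfies (6), so $h>0$ almost everywhere. Thus $W'(h_n)\to W'(h)$ almost everywhere. This sequence is bounded in $L^{2q}$, so it converges in $L^q$. Equation (9) gives convergence in $W^{2,q}$. ∎

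### 2.3 The global curve

We use the following form of [6, Theorems 9.1.1 and 9.2.2].

> Let $X,Y$ be Banach spaces, and let $F:\mathcal O\to Y$ be analytic on an open set $\mathcal O\subset\mathbb R\times X$, with $F(\mu,0)=0$ for all $\mu\in\mathbb R$. Suppose $\partial_vF$ is Fredholm of index zero, and bounded closed sets of zeros are compact. Suppose the Crandall–Rabinowitz conditions hold at $\mu_0$ with kernel vector $\xi_0$, and $\mu$ is non-constant on the local branch. Let $K$ be a closed convex cone such that:
>
> (i) the local half-branch $v=s\xi_0+o(s)$, $s>0$, lies in $K$;
>
> (ii) if $0\ne\xi\in K\cap\ker\partial_vF(\mu,0)$, then $\mu=\mu_0$ and $\xi$ is a positive multiple of $\xi_0$;
>
> (iii) the nontrivial zeros in $\mathbb R\times K$ are relatively open among all nontrivial zeros.
>
> Then the half-branch extends to a continuous curve of zeros in $\mathbb R\times(K\setminus\{0\})$, $s\in(0,\infty)$, which eventually leaves every compact subset of $\mathcal O$.

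Let $X$ and $Y$ be the symmetric mean-zero functions in $C^{2,1/2}$ and $C^{0,1/2}$. Put $M=e^\mu$, $h=1+v$, $\mathcal O=\mathbb R\times\{v>-1\}$, $K=X\cap\sigma\mathcal K$, and

$$F(\mu,v)=-\Delta v+gv-e^\mu\big(W'(1+v)-\langle W'(1+v)\rangle\big).$$

This map is analytic, and $\partial_vF$ is a compact perturbation of the isomorphism $-\Delta+g$.

On a bounded set of zeros, the oscillation of $W'(h)$ is bounded. Since $h$ takes the value $1$, it is bounded away from zero. Schauder estimates then give the required compactness.

We have $\partial_vF(\mu,0)=-\Delta+g-e^\mu/4$. So the Crandall–Rabinowitz conditions hold at $\mu_0=\log M_k$ with $\xi_0=\sigma\phi$.

Suppose $M\equiv M_k$ on the local branch $v=s\xi_0+s^2\psi+\cdots$. The equation at order $s^2$ is

$$(-\Delta-k^2)\psi=\tfrac12M_kW'''(1)\big(\xi_0^2-\langle\xi_0^2\rangle\big).$$

Testing the equation at order $s^3$ with $\xi_0$, and using this identity, gives

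$$0=2\langle|\nabla\psi|^2-k^2\psi^2\rangle+\tfrac16M_kW''''(1)\langle\xi_0^4\rangle.$$

The right side is positive because $\langle\psi\rangle=0$. Thus $\mu$ is non-constant.

Condition (i) follows from Lemma 2 applied to $\sigma v(s)/s\to\phi$. Condition (iii) follows from Lemmas 1 and 2. In (ii), $\xi$ is a Laplace eigenfunction with $\int_T\nabla\xi\cdot\nabla\xi_0>0$. Its eigenvalue is therefore $k^2$, and it is a positive multiple of $\xi_0$.

We obtain a curve in $\mathcal S^\sigma$, and Proposition 3 gives (a). If $\min h(s_n)\ge\delta>0$ along some $s_n\to\infty$, then (a) and Schauder estimates place this sequence in a compact subset of $\mathcal O$. This is impossible, which proves (b).

### 2.4 The rupture set and the local shape

Let $(h_*,M_*)$ be a limit along $s_n\to\infty$ given by Proposition 3. It has minimum zero and mean one, so it is non-constant.

For $x\in\overline T$, the vector $e=\sigma(P_\sigma-x)$ has nonnegative components. Hence $h_*$ is nonincreasing along the segment from $x$ to $P_\sigma$, and so $h_*(P_\sigma)=0$.

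Suppose also $h_*(x)=0$ with $x\ne P_\sigma$. Then $h_*$ vanishes on the segment. Every facet containing its midpoint $z$ contains the whole segment, and $\partial_eh_*(z)=0$. This contradicts Lemma 1. The zero set is therefore $GP_\sigma$. Off this set $h_*$ is smooth by elliptic regularity, and its flux $-h_*^3\nabla p$ vanishes.

To prove (4), move the origin to $P_\sigma$. Its stabiliser is the group of signed permutations in the cubic case, and a dihedral group of order $6$ or $12$ in the hexagonal case. It has no nonzero invariant linear form, and its invariant quadratic forms are multiples of $|x|^2$. So every invariant harmonic polynomial of degree at most two is constant.

Fix $q>d$ and write $[\,\cdot\,]_r=[\,\cdot\,]_{q,r}$.

**Lemma 4.** *Let $w\in W^{2,q}(B_{r_1})$ be invariant under the stabiliser, with $w(0)=0$. Suppose $[\Delta w]_r\le C\omega(r)$ for $r\le r_1$, where $\omega\ge1$ is nonincreasing. Then $\sup_{B_r}|w|\le C'r^2\omega(r)$ for $r\le r_1$.*

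*Proof.* On $B_r$ write $w=w_1+w_2$, with $w_1$ harmonic and $w_2=0$ on $\partial B_r$. Then $|w_2|\le Cr^2\omega(r)$ and $\sup|w_1|\le\sup|w|$. The function $w_1$ is invariant, so its second-order Taylor polynomial at $0$ is the constant $-w_2(0)$. For $\theta\le\frac12$ it follows that

$$\sup_{B_{\theta r}}|w|\le C\theta^3\sup_{B_r}|w|+Cr^2\omega(r).$$

For a small fixed $\theta$, the quantity $N(r)=r^{-2}\sup_{B_r}|w|$ thus satisfies $N(\theta r)\le\frac12N(r)+C\omega(r)$. Iterating from $r_1$ and using the monotonicity of $\omega$ proves the claim. ∎

Put $\lambda=\log(1/|x|)$. Near the origin,

$$\Delta h_*=M_*\log\frac1{h_*}+O(1),\qquad \Delta(|x|^2\lambda)=2d\lambda+O(1),\qquad \Delta(|x|^2\log\lambda)=2d\log\lambda+O(1).$$

We apply Lemma 4 three times, with $r_1$ small.

1. By (6), $[\Delta h_*]_r\le C\log\frac1r$. Hence $h_*\le Cr^2\log\frac1r$ on $B_r$.

2. This bound and (6) give $[\log(|x|^2/h_*)]_r\le C\log\log\frac1r$. The function $w=h_*-\frac{M_*}d|x|^2\lambda$ satisfies $\Delta w=M_*\log(|x|^2/h_*)+O(1)$. Hence $w=O(|x|^2\log\lambda)$.

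3. Now $h_*\sim\frac{M_*}d|x|^2\lambda$, so $\Delta w=-M_*\log\lambda+O(1)$. Thus $w+\frac{M_*}{2d}|x|^2\log\lambda$ has bounded Laplacian and is $O(|x|^2)$.

This proves (4), and hence (c).

### 2.5 The Morse index in the plane

Deducing degenerate points from the infinite index of a singular limit is a known strategy; see, for example, [7].

For $d=2$, (4) gives $M_*W''(h_*)\sim2/(|x|^2\lambda)$. Fix $0\ne\chi\in C_c^\infty(1,2)$. For large $R$, put $\xi_R=\chi(\lambda/R)$ on $T$ and extend it symmetrically. If $\vartheta$ is the angle of $T$ at $P_\sigma$, then

$$\int_T|\nabla\xi_R|^2+g\xi_R^2=O(1/R),\qquad \int_TM_*W''(h_*)\xi_R^2\longrightarrow2\vartheta\int_1^2\frac{\chi(t)^2}t\,dt>0.$$

Given $N$, we can therefore choose $N$ such functions with disjoint supports on which the quadratic form of $h_*$ is negative. On these supports $h(s_n)\to h_*>0$ uniformly. After imposing mean zero, the Morse index of $h(s_n)$ is at least $N-1$ for large $n$.

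Every sequence $s_n\to\infty$ has such a subsequence, so the index tends to infinity. It is finite for each $s$, and locally constant wherever the kernel is trivial. This proves (d). ∎

## 3. Proof of Theorem B

### 3.1 Reduction to two integrals

Let $h$ be a profile with minimum $a$ and maximum $b$. Then $h'^2=Q(h)$, where

$$Q(y)=gy^2-2MW(y)-2py+c.$$

If $h$ has zeros, then $h'=0$ at each of them, so $c=0$ on every component of $\{h>0\}$. Thus $Q$ is always a single function. Since $Q(a)=Q(b)=0$,

$$Q(y)=(y-a)(b-y)R(y),\qquad R(y)=2M\,W[a,y,b]-g. \tag{10}$$

Here $W[\cdot,\cdot,\cdot]$ is the second divided difference. By the Hermite–Genocchi formula, $2W[a,y,b]$ is the average of $W''(t_0a+t_1y+t_2b)$ over the standard simplex. It is therefore positive and strictly decreasing in each argument. Direct computation gives

$$W[0,b,b]=\frac1{b(1+b)}. \tag{11}$$

Call $(a,b,M)$ *admissible* if $0\le a<b$ and $R(b)>0$. The triple of a profile is admissible, because $Q\ge0$ on $[a,b]$, and $Q'(b)=0$ would force $h\equiv b$.

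Conversely, for an admissible triple we have $R\ge R(b)>0$ on $(a,b]$. Quadrature then gives a periodic solution with range $[a,b]$ and at most isolated zeros, unique up to translation. Its half-period and mean are

$$L=\int_a^b\frac{dy}{\sqrt Q}=\int_0^1\frac{dt}{\sqrt{t(1-t)\,R(a+t(b-a))}},\qquad m=\frac1L\int_a^b\frac{y\,dy}{\sqrt Q}. \tag{12}$$

By dominated convergence, both are continuous on the admissible set, including at $a=0$. Decreasing $b$ or increasing $M$ preserves admissibility and strictly decreases $L$. Since $R$ is strictly decreasing,

$$\frac{a+b}2<m<b. \tag{13}$$

Profiles of wave number $k$ correspond to admissible triples with $m=1$ and $L=\pi/k$.

### 3.2 One profile for each minimum

**Lemma 5.** *Let $(a,b_1,M_1)\ne(a,b_2,M_2)$ be admissible triples of mean one, with $M_1\le M_2$. Then $L_2<L_1$.*

*Proof.* If $b_2<b_1$, use the monotonicity of $L$. Suppose $b_2\ge b_1$. The function $Q_2-Q_1$ is concave, vanishes at $a$, and is nonnegative at $b_1$. It is either strictly concave or positive at $b_1$, so it is positive on $(a,b_1)$. Since both means equal one,

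$$(b_1-1)L_2=\int_a^{b_2}\frac{b_1-y}{\sqrt{Q_2}}\,dy\le\int_a^{b_1}\frac{b_1-y}{\sqrt{Q_2}}\,dy<\int_a^{b_1}\frac{b_1-y}{\sqrt{Q_1}}\,dy=(b_1-1)L_1.$$

As $b_1>1$, the claim follows. ∎

In particular, for given $(a,M)$ at most one $b$ gives mean one.

Fix $a\in[0,1)$. Mean one requires $b>1$, and hence

$$M>\underline M(a):=\frac g{2W[a,1,1]}.$$

For such $M$, the admissible $b$ form an interval $(a,b^*)$ with $1<b^*<\infty$, by (11). At $b=1$ we have $m<1$.

As $b\uparrow b^*$, the limiting $t$-integrand in (12) has a non-integrable singularity at $t=1$. So $L\to\infty$, while the contribution of $t\le1-\varepsilon$ stays bounded for each $\varepsilon>0$. Thus $m\to b^*>1$.

There is therefore exactly one $b=b(a,M)$ with $m=1$. It is continuous in $(a,M)$, because $m-1$ changes sign there.

By Lemma 5, $L(a,b(a,M),M)$ is strictly decreasing in $M$. As $M\downarrow\underline M(a)$, it exceeds $L(a,1,M)\to\infty$. By (13), $b<2-a$, so $L\le\pi R(b)^{-1/2}\to0$ as $M\to\infty$.

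Consequently, **for each $a\in[0,1)$ and $k>0$ there is exactly one pair $(b,M)$ giving a profile with minimum $a$ and wave number $k$.** Denote this value of $M$ by $\mathsf M(a,k)$. It is continuous, and $\mathsf M(a,\cdot)$ is an increasing homeomorphism onto $(\underline M(a),\infty)$.

Set $M_\infty(k)=\mathsf M(0,k)$. By (11), $\underline M(0)=g$. For $a=0$ we have $b<2$, so (11) and (12) give

$$k^2\ge R(b)>\tfrac13M_\infty(k)-g.$$

This proves (b) and the stated properties of $M_\infty$.

For $a>0$, (12) gives $R(b)\le k^2\le R(a)$, and hence $MW''(b)\le g+k^2\le MW''(a)$. Since $1<b<2-a$,

$$b\to1\quad\text{and}\quad\mathsf M(a,k)\to M_k\qquad\text{as }a\uparrow1. \tag{14}$$

### 3.3 There are no folds

**Lemma 6.** *On $(0,1)$, the function $\mathsf M(\cdot,k)$ is analytic with positive derivative.*

*Proof.* Fix the triple of a positive profile. Then $Q$ is analytic near $[a,b]$, with simple zeros at the endpoints. So $\sqrt Q$ is single-valued along a thin complex loop around $[a,b]$. Choose the branch so that

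$$\oint fQ^{-1/2}\,dy=2\int_a^bfQ^{-1/2}\,dy$$

for analytic $f$, and define

$$\Lambda(f)=-\frac14\oint fQ^{-3/2}\,dy.$$

Collapsing the loop gives

$$\Lambda(f)=-\frac12\int_a^bfQ^{-3/2}\,dy\qquad\text{if }f(a)=f(b)=0. \tag{15}$$

A variation $(\dot a,\dot b,\dot M)$ changes $Q$ by $-2\dot MW$ plus an affine function. Differentiating $Q(a)=Q(b)=0$ identifies this change as

$$\dot Q=\alpha(b-y)+\beta(y-a)+\dot M\eta,\qquad\alpha=-R(a)\dot a,\quad\beta=R(b)\dot b,$$

where $\eta=2(y-a)(b-y)W[a,y,b]$. For fixed $f$, differentiating under the contour integral shows that the variation of $\int_a^bfQ^{-1/2}dy$ is $\Lambda(f\dot Q)$. Put

$$A=\Lambda\big((b-y)^2\big),\qquad B=\Lambda\big((y-a)^2\big),\qquad D=-\Lambda\big((y-a)(b-y)\big).$$

By (15), $D>0$. Moreover,

$$R(b)B=\partial_b\int_a^b\frac{y-a}{\sqrt Q}\,dy=\partial_b\left[(b-a)\int_0^1\sqrt{\frac t{(1-t)R(a+t(b-a))}}\,dt\right]>0.$$

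So $B>0$. We claim that

$$AB<D^2. \tag{16}$$

The proof is a contour-integral version of the unstable direction $h''$ of [3, 4]. Let $\zeta=Q'^2-2QQ''$. Then

$$-\tfrac14\zeta Q^{-3/2}=(\sqrt Q)'',\qquad\zeta'=-2QQ'''.$$

Integration by parts around the loop gives $\Lambda(f\zeta)=2\int_a^bf''\sqrt Q\,dy$. Hence $\Lambda(f\zeta)=0$ for affine $f$, and

$$\Lambda(\zeta^2)=-2\int_a^b\zeta'(\sqrt Q)'\,dy=\frac43\int_a^bQ'''(Q^{3/2})'\,dy=\frac{8M}3\int_a^bW''''Q^{3/2}\,dy>0.$$

Let $f$ be the affine function that agrees with $\zeta$ at $a$ and $b$. By (15),

$$\Lambda(f^2)=\Lambda\big((\zeta-f)^2\big)-\Lambda(\zeta^2)<0.$$

Since $B>0$, the quadratic form $f\mapsto\Lambda(f^2)$ on affine functions is indefinite. This is (16).

The conditions $L=\pi/k$ and $m=1$ fix both $\int_a^bQ^{-1/2}dy$ and $\int_a^byQ^{-1/2}dy$. Their linearisation is $\Lambda(f\dot Q)=0$ for all affine $f$, that is,

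$$A\alpha-D\beta=N_1\dot M,\qquad-D\alpha+B\beta=N_2\dot M.$$

Here $N_1=-\Lambda((b-y)\eta)$ and $N_2=-\Lambda((y-a)\eta)$ are positive by (15). By (16) and the implicit function theorem, $(a,b)$ is locally an analytic function of $M$, with

$$\frac{da}{dM}=\frac{BN_1+DN_2}{R(a)(D^2-AB)}>0.$$

By the uniqueness in §3.2, $M\mapsto a$ is a local inverse of $\mathsf M(\cdot,k)$. ∎

### 3.4 Conclusion

By Lemma 6, continuity at $a=0$, and (14), the function $\mathsf M(\cdot,k)$ maps $(0,1)$ increasingly onto $(M_\infty(k),M_k)$. The profile $h_M$ solves an initial value problem whose data $b$ and $p$ are analytic in $M$. This proves (a), apart from the energy inequality.

We have $(h_M,M)\in\mathcal S^+$, so Proposition 3 gives compactness in $W^{2,q}$. As $M\uparrow M_k$, the only possible limit is $1$, by (14). As $M\downarrow M_\infty(k)$, every limit has minimum zero. The first argument of §2.4 shows that its zeros are exactly the odd multiples of $\pi/k$. It is therefore a profile of wave number $k$, and equals $h_\infty$ by (b). This proves (c).

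Since $h_M$ is a critical point of $E$ at fixed mass, Jensen's inequality gives

$$\frac d{dM}\big(E(h_M)-E(1)\big)=-\int\big(W(h_M)-W(1)\big)\,dx<0.$$

The difference tends to zero as $M\uparrow M_k$, so it is positive for $M<M_k$.

Finally, (d) holds with $k_c=M_\infty^{-1}(4g)$, because $M_\infty(\sqrt{g/3})<4g$. ∎

## 4. Proof of Theorem C

We use two standard facts from quasilinear parabolic theory [8].

* **(S1)** Equation (1) generates a local semiflow $S_t$ on $\mathcal P$. Each $S_t$ is $C^1$ on its open domain, and its derivative is the solution operator of the linearised equation. Solutions are smooth for $t>0$, and up to $t=0$ for smooth data.
* **(S2)** For every $\delta>0$ there is $\tau>0$ such that $S_\tau$ is defined on $\{h\in\mathcal P:h\ge\delta,\ \|h\|_{H^1}\le1/\delta\}$ and maps this set into a compact subset of $\mathcal P$.

The theory applies because (1) has the form $h_t+\mathcal A(h)h=0$, where $\mathcal A(h):H^3\to H^{-1}$ is sectorial and depends smoothly on positive $h\in H^s$, $\frac12<s<1$. Indeed, on primitives its principal part is $h^3\partial_x^4$, which is self-adjoint in $L^2(h^{-3}dx)$. Fact (S2) follows from smoothing and the compact embedding $H^1\subset H^s$.

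### Proof of (a)

The energy decreases and $W$ is bounded, so $h(t)$ is bounded in $H^1$. Suppose $h_0$ does not rupture. Then $h\ge\delta>0$ along a sequence of times tending to $t_{\max}$. By (S2), $t_{\max}=\infty$ and $h(t_n)\to\bar h\in\mathcal P$ for some $t_n\to\infty$. We have $E(h(t))\downarrow E(\bar h)$. The energy is constant along the solution starting at $\bar h$, so $\bar h$ is a steady state.

The functional $E$ is analytic on $\mathcal P$, and its Hessian is Fredholm. The Łojasiewicz–Simon inequality [9] therefore gives $\theta\in(0,\frac12]$ and a small $H^1$-ball $U$ about $\bar h$ on which

$$|E(h)-E(\bar h)|^{1-\theta}\le C\|p-\langle p\rangle\|_{H^{-1}}\le C'\|p_x\|_{L^2}.$$

We may assume $E(h(t))>E(\bar h)$ for all $t$, since otherwise the solution is eventually stationary. While $h(t)\in U$,

$$-\frac d{dt}\big(E(h)-E(\bar h)\big)^\theta\ge c\|p_x\|_{L^2}\ge c'\|h_t\|_{H^{-1}}.$$

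Suppose that, for infinitely many $n$, the solution leaves $U$ at a first time $t_n'>t_n$. Integrating the last inequality gives $h(t_n')\to\bar h$ in $H^{-1}$, hence weakly in $H^1$ and uniformly. Convergence of the energy then gives strong $H^1$ convergence. This contradicts $h(t_n')\in\partial U$. Since $U$ can be taken arbitrarily small, $h(t)\to\bar h$.

### Proof of (b)

A non-constant positive steady state on $\mathbb T$ has wave number $jk$ for some integer $j\ge1$. By Theorem B(a), its energy exceeds $E(1)$.

Hence $h_0$ is not steady, and $E(h(t))<E(1)$ for $t>0$. The solution cannot converge to a positive steady state, so it ruptures by (a).

For functions of mean one,

$$E(h)-E(1)=\int\tfrac12h'^2+(h-1)^2\big(\tfrac g2-MW[h,1,1]\big)\,dx. \tag{17}$$

If $M>g$, then (11) gives $y\in(0,1)$ with $MW[y,1,1]>g/2$. Choose a smooth positive function $u$ on $\mathbb R$ that equals $y$ on a long interval and equals $1$ beyond two transition layers of fixed shape. If the interval is long enough, the right side of (17), evaluated at $u$ over $\mathbb R$, is negative.

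For small $k$, regard $u$ as a function on $\mathbb T$ and set $h_0=u/\langle u\rangle$. Since $\langle u\rangle=1+O(k)$, the difference $E(h_0)-E(1)$ tends to that negative number as $k\to0$. So the open set $\{E<E(1)\}$ is nonempty.

### Proof of (c)

We follow the classical strategy of combining instability with backward uniqueness; compare [10, Chapter 6].

*Step 1: every positive steady state is unstable.* Let $\bar h$ be one, and put $\mathcal L=-\partial_x^2+g-MW''(\bar h)$. If $\bar h=1$, then $\int\xi\mathcal L\xi<0$ for $\xi=\cos kx$, because $M>M_k$. Otherwise, as in [3, 4], we have $\mathcal L\bar h''=MW'''(\bar h)\bar h'^2$, and so

$$\int\bar h''\mathcal L\bar h''=-\frac M3\int W''''(\bar h)\bar h'^4<0.$$

The linearisation of (1) at $\bar h$ is $-J\mathcal L$, where $J=-\partial_x\bar h^3\partial_x$. On mean-zero functions it is self-adjoint for the inner product $\int\xi_1J^{-1}\xi_2$, with compact resolvent and quadratic form $-\int\xi\mathcal L\xi$. It therefore has a positive eigenvalue. Thus the compact operator $\Phi=DS_1(\bar h)$ has an eigenvalue greater than one.

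*Step 2: a cone condition.* Split mean-zero $H^1$ functions as $\xi=\xi_u+\xi_s$, where $\xi_u$ corresponds to the spectrum of $\Phi$ outside the closed unit disc. For some $\varepsilon>0$ there is an equivalent norm with

$$\|\xi\|=\max(\|\xi_u\|,\|\xi_s\|),\qquad\|\Phi\xi_u\|\ge(1+3\varepsilon)\|\xi_u\|,\qquad\|\Phi\xi_s\|\le(1+\varepsilon)\|\xi_s\|.$$

Choose a closed ball $U$ about $\bar h$ on which $S_1$ is defined and $\|DS_1-\Phi\|\le\varepsilon$. Consider the closed set

$$Z_U=\{h:S_jh\in U\text{ for all integers }j\ge0\}.$$

Suppose the difference $\xi$ of two points of $U$ satisfies $\|\xi_u\|\ge\|\xi_s\|$. Then the difference $\tilde\xi$ of their images under $S_1$ satisfies

$$\|\tilde\xi_u\|\ge(1+2\varepsilon)\|\xi_u\|\ge\|\tilde\xi_s\|.$$

Since $U$ is bounded, iteration shows that all differences of points of $Z_U$ lie in the closed cone $\Gamma=\{\|\xi_u\|\le\|\xi_s\|\}$. By Step 1, $\Gamma$ is not the whole space.

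*Step 3: $DS_n(h_0)$ has dense range for smooth $h_0$.* The linearised equation is

$$\xi_t=-(h^3\xi'''+\gamma_1\xi'+\gamma_0\xi)',$$

with smooth coefficients on $[0,n]\times\mathbb T$. Suppose $\psi_n\in H^{-1}$ annihilates the range. Solve the adjoint equation

$$\psi_t=(h^3\psi')'''+(\gamma_1\psi')'-\gamma_0\psi'$$

backwards from $\psi(n)=\psi_n$. The solution is smooth for $t<n$, and $\int\psi\xi$ is constant in time. So $\psi(0)$ annihilates all mean-zero functions and is constant. Subtracting this constant, we may assume $\psi(0)=0$.

For $\chi=h^{3/4}\psi$, the terms of order four and three in the equation are exactly those of $(h^3\chi'')''$. Therefore

$$\|\chi_t-(h^3\chi'')''\|_{L^2}\le C\|\chi\|_{H^2},\qquad\chi(0)=0.$$

The backward uniqueness theorem of Lions and Malgrange [11], with time reversed, states that these conditions imply $\chi\equiv0$ when the coefficient $h^3$ is smooth and positive. So $\psi_n$ vanishes on mean-zero functions, and the range is dense.

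*Step 4: Baire category.* The set $S_n^{-1}(Z_U)$ is relatively closed in the open domain of $S_n$. If it had interior, it would have a smooth interior point $h_0$. By Step 2, the range of $DS_n(h_0)$ would lie in $\Gamma$, contradicting Step 3. Hence $S_n^{-1}(Z_U)$ is nowhere dense.

Since $H^1$ is separable, the interiors of countably many balls $U$ cover all positive steady states. By (a), every datum that does not rupture lies in one of the countably many corresponding sets $S_n^{-1}(Z_U)$. This proves (c). ∎
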